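\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fu}{\mathfrak u}
\newcommand{\e}{\varepsilon}
\title{Almost-Pythagorean Quadruples with a Prime Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

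\begin{document}
\begin{abstract}
We prove that if $A\subseteq\N$ has positive multiplicative upper density, then for almost every prime $w$, in the sense of logarithmic density, the equation $x^2+y^2w^2=z^2$ can be solved with $x,y,z\in A$. This implies the theorem of Leng, McNamara and Mountakis in which $w$ is drawn from a multiplicatively dense set. It also gives monochromatic Pythagorean triples for every finite coloring that treats the primes of some set of positive density alike, and multiple recurrence along Pythagorean triples for all finitely generated multiplicative actions. The method covers a general class of parametrized equations.
\end{abstract}
\maketitle

\section{Introduction}

Color the natural numbers with finitely many colors, and look for a solution of a given equation in a single color. If one exists for every coloring, the equation is \emph{partition regular}. Erd\H os and Graham \cite{EG} asked if this is true of $x^2+y^2=z^2$. Frantzikinakis, Klurman and Moreira \cite{FKM1} found Pythagorean triples in which two prescribed entries share a color. Leng, McNamara and Mountakis \cite{LMM} then gained control of the third entry up to a factor. They showed that
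\begin{equation}\label{eq:main}
x^2+y^2w^2=z^2
\end{equation}
has a solution with $x,y,z\in A$ and $w\in B$ whenever $A$ and $B$ have positive multiplicative upper density.

A multiplicatively dense set $B$ contains multiples of every integer. We show that a single prime factor is enough. Call a set $\cP$ of primes \emph{substantial} if
\[
\limsup_{X\to\infty}\sum_{p\in\cP,\ X<p\le X^2}\frac1p>0,
\]
and \emph{negligible} otherwise. A negligible set has logarithmic density zero relative to the primes.

\begin{thm}\label{thm:prime}
Let $A\subseteq\N$ have positive multiplicative upper density. For every prime $w$ outside a negligible set, equation \eqref{eq:main} has a solution with $x,y,z\in A$.
\end{thm}

For a large class of colorings, this lets us remove $w$ altogether.

\begin{thm}\label{thm:triples}
Let $\cP$ be a substantial set of primes, and let $A$ have positive multiplicative upper density. Suppose that $pn\in A\iff p'n\in A$ for all $n\in\N$ and $p,p'\in\cP$. Then $A$ contains a Pythagorean triple. In particular, a finite coloring $c$ with $c(pn)=c(p'n)$ for all such $n,p,p'$ has a monochromatic Pythagorean triple.
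\end{thm}

For example, $c(n)$ may be any function of the number of prime factors of $n$. It may also depend in an arbitrary way on the exponents in $n$ of all the primes $p\not\equiv1\pmod{1000}$.

Both theorems come from the parametrization $(2mn,\ m^2-n^2,\ m^2+n^2)$, and we use only the following features of it.

\begin{defn}\label{def:adm}
A triple $(P_1,P_2,P_3)$ of binary forms over $\Q$ of the same degree is \emph{admissible} if the following hold.
\begin{enumerate}
\item $P_1$ and $P_2$ are products of rational linear forms, and $P_3$ is a product of rational linear forms and a power, possibly the zeroth, of one irreducible quadratic form.
\item $P_1$ has a simple zero at which $P_2=P_3\ne0$.
\item $P_2$ has a simple zero at which $P_1P_3\neq0$.
\end{enumerate}
\end{defn}

Write $\PP$ for the set of primes. For $r\geq2$, call $B\subseteq\PP^r$ substantial if the primes $p$ for which the fiber $\{\mathbf p\in\PP^{r-1}:(p,\mathbf p)\in B\}$ is substantial form a substantial set. Our main theorem is the following.

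\begin{thm}\label{thm:general}
Let $(P_{i,1},P_{i,2},P_{i,3})$, $1\le i\le r$, be admissible triples. Let $A\subseteq\N$ have positive multiplicative upper density, and let $B\subseteq\PP^r$ be substantial. Then there are $a\in A$, $(p_1,\dots,p_r)\in B$ and $m_i,n_i\in\Z$ such that, for every $i$,
\[
a\frac{P_{i,2}(m_i,n_i)}{P_{i,3}(m_i,n_i)}\in A
\quad\text{and}\quad
a\frac{P_{i,1}(m_i,n_i)}{p_iP_{i,3}(m_i,n_i)}\in A .
\]
\end{thm}

Every triple that is good for multiplicative recurrence in the sense of \cite[Definition 3]{LMM} is admissible, and we need no separate sector condition. In the appendix we check this and deduce \cite[Theorem 4]{LMM} from the prime case. The only difference is that our parameters range over $\Z$ instead of $\N$, which does not affect the equations solved.

We pass to dynamics by the Furstenberg correspondence principle. Given $A$, it provides an ergodic action $(T_g)_{g\in\Q_{>0}}$ and a set $E$ of positive measure with the following property. If $\int\prod_jT_{g_j}1_E\,d\mu>0$, then the set of $a$ with $ag_j\in A$ for all $j$ has positive multiplicative upper density. (Take the usual limit measure on $\{0,1\}^{\Q_{>0}}$, and an ergodic component that is carried by its support and charges $E$.) So Theorem~\ref{thm:general} follows from the next statement. Moreover, once the other parameters have been found, $a$ can be taken divisible by any given integer.

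\begin{thm}\label{thm:dyn}
Let the triples and the set $B$ be as in Theorem~\ref{thm:general}. Let $(T_g)_{g\in\Q_{>0}}$ be an ergodic action on $(X,\mu)$, let $E,E_1,\dots,E_r$ be measurable sets, and let $\eta>0$. There are $(p_1,\dots,p_r)\in B$ and $m_i,n_i\in\Z$ such that the ratios $U_i=(P_{i,2}/P_{i,3})(m_i,n_i)$ and $V_i=(P_{i,1}/P_{i,3})(m_i,n_i)$ are positive and
\[
\int_X1_E\prod_{i=1}^rT_{U_i}1_E\cdot T_{V_i/p_i}1_{E_i}\,d\mu>\mu(E)^{r+1}\prod_{i=1}^r\mu(E_i)-\eta .
\]
\end{thm}

An action is \emph{finitely generated} if $\{T_p:p\in\PP\}$ is finite.

\begin{cor}\label{cor:fg}
Suppose that the action is ergodic and that $\{T_p1_E:p\in\cP\}$ is precompact in $L^2(\mu)$ for some substantial $\cP$. Then for every $\eta>0$ there is a Pythagorean triple $x,y,z$ with
\[
\mu(T_x^{-1}E\cap T_y^{-1}E\cap T_z^{-1}E)>\mu(E)^3-\eta .
\]
For any finitely generated action, ergodic or not, and any $E$ of positive measure, some such intersection has positive measure.
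\end{cor}

In \cite{LMM}, averaging over $w$ removes the weakly mixing part of one function. An average over primes cannot do this, since $T_p$ might be one and the same weakly mixing transformation for all $p$. We work instead with a threefold self-joining obtained as a limit of triple correlations. Its pairwise independence forces a dichotomy: the part of the system that it sees is either mixing or rigid along the primes. The variable $w$ removes the mixing part. On the rigid part, $T_p$ hardly depends on $p$. We therefore arrange that each linear factor of the parametrization is a large prime times a small cofactor. The large primes then drop out, and a sieve bound lets us treat the cofactors as independent.

We fall short of the statement one would most like, which is that $w=1$ works for every finite coloring. For sets of positive density, any finite set of values of $w$ can fail (see the appendix). The best conceivable statement there is that only finitely many fail, and we do not prove that either. Our argument needs the prime $w$ whenever the system has a part that is mixing along the primes.

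\subsection{Related results}

Frantzikinakis and Host \cite{FH} obtained the first results on monochromatic pairs for homogeneous quadratic equations in three variables, and \cite{FKM1,FKM2} extended these to Pythagorean and generalized Pythagorean pairs. Full Pythagorean triples are known for two colors, by the computer search of Heule, Kullmann and Marek \cite{HKM} and by an analytic argument of Leng \cite{Le}. They are also known for pretentious actions, by Frantzikinakis and Mountakis \cite{FM}, and for actions with discrete spectrum, by Azevedo and Moreira \cite{AM}. Corollary~\ref{cor:fg} contains the ergodic discrete spectrum case. It also confirms, for the Pythagorean equation, the recurrence property of finitely generated actions proposed in \cite[Section 1.4]{FM}. One-parameter multiple averages for such actions are studied in \cite{CKT}.

Several of our tools are borrowed. The progressions and sectors in Section~\ref{sec:avg} are adapted from \cite{FM,LMM,Le}, and an unweighted form of parts (i) and (iii) of Claim~\ref{cl:join} is \cite[Theorem 3.1]{Le}. Claim~\ref{cl:katai} is K\'atai's criterion \cite{Ka} in a quadratic order, as used in \cite{FH,FKM2}. Testing a pairwise independent joining against weak limits of the action is an idea from the work of Ryzhikov \cite{Ry} on multiple mixing; see also Host \cite{Ho}. Our tight functions are modeled on the compact extensions of Furstenberg \cite{Fu}.

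\subsection{Statement of AI use}
This paper, including its proofs, was written by an AI system. It has not been refereed.

\subsection{Notation and Preliminaries}

A multiplicative F\o lner sequence is a sequence of finite sets $\Psi_k\subseteq\N$ that is asymptotically invariant under each dilation. A set $A$ has positive multiplicative upper density if $\limsup_k|A\cap\Psi_k|/|\Psi_k|>0$ for some such sequence. The same definition applies in $\N^r$. The letter $p$ denotes a prime, $[N]=\{1,\dots,N\}$, and $\E$ with a subscript denotes an average. A function is one-bounded if its modulus is at most $1$.

Let $\M$ be the group of homomorphisms from $\Q_{>0}$ to the unit circle. A function $f\in\M$ is \emph{pretentious} if, for some Dirichlet character $\chi$ and some real $t$, the function $h(k)=f(k)\overline{\chi(k)}k^{-it}$ satisfies $\sum_p(1-\operatorname{Re}h(p))/p<\infty$. It is \emph{exact} if $\chi$ and $t$ can be chosen so that $h(p)=1$ for all but finitely many $p$. The pretentious and the exact functions form Borel subgroups $\M_p\supseteq\M_e$ \cite[Section 2]{FM}. Functions outside $\M_p$ are \emph{aperiodic}. They have mean zero on every arithmetic progression \cite[Proposition 2.4]{FH}.

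Actions preserve the measure of a standard probability space, and $T_gF=F\circ T_g$. A factor is an invariant $\sigma$-algebra. Unmarked norms are $L^2$ norms. The spectral measure $\sigma_F$ on $\M$ satisfies
\[
\Bigl\|\sum_kc_kT_{g_k}F\Bigr\|^2=\int_\M\Bigl|\sum_kc_kf(g_k)\Bigr|^2d\sigma_F(f).
\]

We use three known results. The first is the pair of concentration estimates \cite[Propositions 2.1 and 2.2]{FM}, which come from \cite{KMPT,FKM2}.

\begin{lem}\label{lem:conc}
Let $f$ be pretentious, with $\chi,t,h$ as above, and let $R$ be an irreducible integral binary quadratic form. Let $\omega_R(p)$ be the number of roots of $R(1,\cdot)$ modulo $p$. Let $Q$ be a multiple of the period of $\chi$ whose prime divisors are exactly the primes up to $K'$. Put
\[
A_N=\exp\sum_{K'<p\le N}\frac{h(p)-1}p,\qquad B_N=\exp\sum_{K'<p\le N}\frac{\omega_R(p)(h(p)-1)}p .
\]
If $a$, respectively $R(a,b)$, is coprime to $Q$, then
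\begin{gather*}
\limsup_{N\to\infty}\ \E_{k\in[N],\,k\equiv a\ (Q)}\,\bigl|f(k)-\chi(a)k^{it}A_N\bigr|,\\
\limsup_{N\to\infty}\ \E_{m,n\in[N],\,(m,n)\equiv(a,b)\ (Q)}\,1_{R(m,n)>0}\bigl|f(R(m,n))-\chi(R(a,b))R(m,n)^{it}B_N\bigr|
\end{gather*}
tend to $0$ as $K'\to\infty$, uniformly in $Q,a,b$.
\end{lem}

Replacing $N$ by a fixed multiple of $N$ changes $A_N$ and $B_N$ by $o(1)$.

Call a bounded sequence of functions $h_N$ on $[3N]$ \emph{uniform} if its Gowers norms $\|h_N\|_{U^s[3N]}$ tend to $0$ for every $s$. Multiplication by the indicator of a fixed residue class preserves uniformity.

\begin{lem}\label{lem:unif}
Let $h_N$ be a linear combination, with bounded coefficients, of two one-bounded multiplicative functions that may depend on $N$. Suppose that $\sum_{k\le M,\,k\equiv a\ (q)}h_N(k)=o(N)$ for all fixed $a$ and $q$, uniformly in $M\le3N$. Then $h_N$ is uniform.
\end{lem}

\begin{proof}
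Fix $s\geq2$, $\e>0$ and a positive function $\delta(Q,C)$. Extend $h_N$ by zero to a cyclic group of prime order $\asymp N$. The structure theorem \cite[Theorem 2.1]{FH} gives $Q$ and $C$, bounded in terms of $s,\e,\delta$, and a decomposition of $h_N$ into three bounded terms. The first changes by $O(C/N)$ under a shift by $Q$. The second has $U^s$-norm $O(\delta(Q,C))$. The third has mean modulus $O(\e)$.

Cut the group into progressions of step $Q$ and length about $\e N/(CQ)$. On each of them, the first term varies by $O(\e)$ and $h_N$ has mean $o(1)$. If $\delta$ is small enough, the second term has mean $O(\e)$ on each. Hence the first term has mean modulus $O(\e)$, and $\|h_N\|_{U^s}\ll\e^{1/2^s}$ for large $N$.
\end{proof}

The last result is the generalized von Neumann theorem \cite[Proposition 7.1]{GT}, for bounded functions.

\begin{lem}\label{lem:gvn}
Let $\Lambda_1,\dots,\Lambda_k$ be pairwise nonproportional integer linear forms in two variables. Let $h_1,\dots,h_k$ be bounded functions supported on $[3N]$, at least one of which is uniform. Then $\sum_v\prod_ih_i(\Lambda_i(v))=o(N^2)$, where $v$ runs over the lattice points of a convex subset of $[-O(N),O(N)]^2$.
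\end{lem}

\section{Proof of main theorem}

Fix an ergodic action and one admissible triple. Choose rational coordinates in which the zeros in conditions (2) and (3) of Definition~\ref{def:adm} are $(1,0)$ and $(0,1)$. No other linear factor vanishes at either point. After multiplying $n$ by a suitable nonzero integer, we have $P_2/P_3=U$ and $P_1/P_3=cV$, where $c\in\Q_{>0}$ and
\[
U=m\prod_{i=1}^dL_i^{\alpha_i}\cdot R^{-\gamma},\qquad V=n\prod_{i=1}^dL_i^{\beta_i}\cdot R^{-\gamma}.
\]
Here $L_i=m+r_in$ with distinct nonzero integers $r_i$, the exponents are integers, and $R$ is an irreducible integral quadratic form with $R(1,0)=1$. If $\gamma=0$, we take $R=m^2+n^2$. Both $U$ and $V$ have degree zero, so rational parameters can always be scaled to integers. Put $\cL=\{m,n,L_1,\dots,L_d\}$.

\subsection{The Averages and Their Limit Joining}\label{sec:avg}

Identify $(m,n)$ with $v=m+n\tau$ in the quadratic order $\Z[\tau]$ whose norm form is $R$. There is a set $\cG\subseteq\Z[\tau]$ with three properties.
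\begin{enumerate}[(G1)]
\item The norms $R(\pi)$, $\pi\in\cG$, are distinct primes with divergent reciprocal sum.
\item The linear maps $v\mapsto v/\pi$, $\pi\in\cG$, have uniformly bounded norm.
\item For $\pi\ne\pi'$ in $\cG$, the $2(d+2)$ forms $L(\pi v)$ and $L(\pi'v)$, $L\in\cL$, are pairwise nonproportional.
\end{enumerate}
Indeed, Chebotarev's theorem gives (G1). Property (G2) is automatic for definite $R$. For indefinite $R$, multiply $\pi$ by a unit of norm one so that its two embeddings have comparable size. For (G3), write $L(v)=\operatorname{Tr}(\lambda_Lv)$. Proportionality of $L(\pi v)$ and $L'(\pi'v)$ means that $\lambda_L\pi/(\lambda_{L'}\pi')$ is rational. Once finitely many elements of $\cG$ are discarded, this quotient has different valuations at $\pi$ and at its conjugate.

\begin{claim}\label{cl:katai}
Let $S$ be a unitary action of $\Q_{>0}$ on a Hilbert space, and let $H$ be a vector. Let $\Phi=\Phi_N$ be uniformly bounded vector-valued functions on $\Z[\tau]$, supported where $|m|,|n|\le2N$ and $R>0$. If
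\begin{equation}\label{eq:offdiag}
\sum_v\bigl\langle S_{R(\pi)}^{-1}\Phi(\pi v),\,S_{R(\pi')}^{-1}\Phi(\pi'v)\bigr\rangle=o(N^2)
\end{equation}
for all distinct $\pi,\pi'\in\cG$, then $\sum_v\langle\Phi(v),S_{R(v)}H\rangle=o(N^2)$.
\end{claim}

\begin{proof}
Take a finite $\cG_0\subseteq\cG$ and put $J=\sum_{\pi\in\cG_0}1/R(\pi)$. The lattices $\pi\Z[\tau]$ have distinct prime indices. So on a large box the number of $\pi\in\cG_0$ dividing $v$ has mean $J+o(1)$ and variance at most $J+o(1)$. For large $N$, the sum in question therefore equals
\[
\frac1J\sum_v\Bigl\langle\sum_{\pi\in\cG_0}S_{R(\pi)}^{-1}\Phi(\pi v),\,S_{R(v)}H\Bigr\rangle+O(N^2J^{-1/2}).
\]
By (G2), only $O(N^2)$ values of $v$ contribute. Apply Cauchy--Schwarz. The diagonal terms total $O(N^2J)$ and the others total $o(N^2)$, so the whole expression is $O(N^2J^{-1/2})$. By (G1), $J$ can be arbitrarily large.
\end{proof}

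We now attach an average to each substantial set $\cQ$. Put
\[
\theta=\frac1{100(d+2)},\qquad\cQ_N=\cQ\cap(N^{1-2\theta},N^{1-\theta}],\qquad s_N=\sum_{p\in\cQ_N}\frac1p .
\]
Boundedly many intervals of this shape cover $(X,X^2]$. So $s_N$ is bounded below along an infinite set of integers $N$, to which we restrict $N$ from now on. Let $u(k)=1$ if $k$ has a prime factor in $\cQ_N$, and $u(k)=0$ otherwise. Then $1-u$ is multiplicative, and $u(k)=\sum_{p\in\cQ_N}1_{p\mid k}$ on $[3N]$. Our weight is the bounded function
\[
\rho(m,n)=\prod_{L\in\cL}\frac{u(L(m,n))}{s_N}.
\]

For large integers $K<K'$, let $j$ range over $[K^2,2K^2)\cap\Z$, and let $q_1$ and $q_2$ range over
\[
\Bigl\{\prod_{p\le K}p^{e_p}:K<e_p\le2K\Bigr\}\quad\text{and}\quad\Bigl\{\prod_{K<p\le K'}p^{e_p}:K'<e_p\le2K'\Bigr\}
\]
respectively. Put $Q_1=\prod_{p\le K}p^{3K}$ and $Q_2=\prod_{K<p\le K'}p^{3K'}$. Let $\Omega$ be the set of $(m,n)$ with
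\begin{gather*}
N<m\le2N,\qquad e^{-(j+1)/K}<n/m\le e^{-j/K},\\
(m,n)\equiv(1,q_1)\pmod{Q_1},\qquad(m,n)\equiv(q_2,1)\pmod{Q_2}.
\end{gather*}
On $\Omega$, the forms in $\cL$ take values in $[3N]$, and $R>0$. We call $\fc=(j,q_1)$ a \emph{cell}, and we set
\[
\E_\fc\,\phi=\E_{q_2}\E_{(m,n)\in\Omega}\,\rho(m,n)\phi(m,n).
\]
We write $a\approx b$ to mean $\limsup_K\limsup_{K'}\limsup_N\max_\fc|a-b|=0$. Finally, $\E^*\phi$ is the limit of $\E_{j,q_1}\E_\fc\,\phi$ as $N$, then $K'$, then $K$ tend to infinity along fixed ultrafilters.

\begin{claim}\label{cl:scalar}
We have $\E_\fc1\approx1$, and the following hold for $f,g\in\M$.
\begin{enumerate}[(a)]
\item If $f$ or $g$ is aperiodic, then $\E_\fc f(U)g(V)\approx0$.
\item $\E_\fc f(U)\approx1_{\M_e}(f)$.
\item If $g$ is pretentious, then $\E_\fc|g(V)-\E_\fc g(V)|^2\approx0$. If also $g\neq1$, then $\E_{j,q_1}\E_\fc g(V)\approx0$.
\end{enumerate}
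\end{claim}

\begin{proof}
The sum of $u-s_N$ over a progression of fixed step in $[3N]$ is $O(|\cQ_N|)=o(N)$. If $f$ is aperiodic, then
\[
\sum_{k\le M,\ k\equiv a\ (q)}f(k)u(k)=\sum_{p\in\cQ_N}f(p)\sum_{b\le M/p,\ bp\equiv a\ (q)}f(b)=o(N),
\]
because $N/p\ge N^\theta$. By Lemma~\ref{lem:unif}, both $u-s_N$ and $fu$ are uniform. Lemma~\ref{lem:gvn} then gives $\E_{\Omega}\,\rho\to1$ as $N\to\infty$, for every $j,q_1,q_2$.

For (a), apply Claim~\ref{cl:katai} with $H=1$, with $S_k$ equal to multiplication by $(fg)(k)^\gamma$, and with
\[
\Phi=1_\Omega\,\rho\,f(m)g(n)\prod_i(f^{\alpha_i}g^{\beta_i})(L_i).
\]
The congruences defining $\Omega$ can be absorbed into the functions of $m$ and of $n$, and one of these two functions is uniform. So \eqref{eq:offdiag} follows from (G3) and Lemma~\ref{lem:gvn}. This proves (a), and it proves (b) for aperiodic $f$.

Now let $f$ be pretentious, with $\chi,t,h$ as before. If $f$ is exact, choose $\chi,t$ to witness this. Take $K$ large. On $\Omega$, the numbers $m/q_2$, $n/q_1$, $L_i$ and $R$ lie in reduced residue classes, to moduli whose prime divisors are the primes up to $K'$. The values of $\chi$ on them are $\overline{\chi(q_2)},1,1,1$. The uniform measure on $\Omega$ is $O_K(1)$ times the uniform measure on its residue class in $[2N]^2$, and $\rho$ is bounded. So Lemma~\ref{lem:conc} gives
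\[
\E_\fc\bigl|f(U)-h(q_2)U^{it}\Theta\bigr|\approx0,\qquad\E_\fc\bigl|f(V)-f(q_1)q_1^{-it}V^{it}\Theta'\bigr|\approx0 .
\]
Here $\Theta$ and $\Theta'$ are products of $A_N$, $B_N$ and their conjugates. They have modulus at most $1$ and do not depend on $j,q_1,q_2$. Also $\log U=O(e^{-K})$ and $\log V=-j/K+O(1/K)$ on $\Omega$.

If $f$ is exact, then $h(q_2)=\Theta=1$ for large $K$. Otherwise $h(p)\ne1$ for some $p>K$, and so $\E_{q_2}h(q_2)\to0$ as $K'\to\infty$. This proves (b).

For (c), we have just seen that $f(V)$ is close in mean to $f(q_1)q_1^{-it}e^{-ijt/K}\Theta'$, which is constant on each cell. If $f(p)\ne p^{it}$ for some $p$, its average over $q_1$ tends to $0$ as $K\to\infty$. If $f(k)=k^{it}$ with $t\neq0$, its average over $j$ does.
\end{proof}

We transfer these estimates to actions by the spectral theorem and Fatou's lemma. Let $\Pi$ be the orthogonal projection onto the functions whose spectral measure is carried by $\M_e$. By (b),
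\[
\E^*\|T_UF-F\|^2=2\|F-\Pi F\|^2 .
\]
So the range of $\Pi$ is closed under composition with Lipschitz maps, and $\Pi$ is the conditional expectation onto a factor $\cB$. This factor depends neither on $\cQ$ nor on the triple.

The formula
\[
\Lambda(F,G,H)=\E^*\int_XT_UF\cdot T_VG\cdot H\,d\mu=\int_{X^3}F(\omega_1)G(\omega_2)H(\omega_3)\,d\lambda
\]
defines an invariant measure $\lambda$ on $X^3$ whose three marginals equal $\mu$. It depends on $\cQ$.

\begin{claim}\label{cl:join}
The joining $\lambda$ has the following properties.
\begin{enumerate}[(i)]
\item The law of $(\omega_1,\omega_3)$ is the relative product $\mu\times_\cB\mu$.
\item If $F,H$ are bounded and $\sigma_G$ is carried by countably many cosets of $\M_p$, then
\[
\Lambda(F,G,H)=\int G\,d\mu\int\Pi F\cdot H\,d\mu .
\]
\item The coordinate $\omega_2$ is independent of $\omega_1$, and it is independent of $\omega_3$.
\end{enumerate}
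\end{claim}

\begin{proof}
By (b), $\|\E_\fc T_UF-\Pi F\|\approx0$, which gives (i).

For (ii), we may suppose that $\sigma_G$ is carried by a single coset $g_0\M_p$, where $g_0$ is either $1$ or aperiodic. Put $G_\fc=\E_\fc\,\overline{g_0(V)}\,T_VG$. By (c), $\E_\fc\|T_VG-g_0(V)G_\fc\|^2\approx0$. Thus $\Lambda(F,G,H)$ is the limit of
\[
\E_{j,q_1}\int_XH\cdot G_\fc\cdot\E_\fc\bigl[g_0(V)T_UF\bigr]\,d\mu .
\]
If $g_0$ is aperiodic, the last factor tends to $0$ in norm by (a), and also $\int G\,d\mu=0$. If $g_0=1$, the last factor tends to $\Pi F$, while $\E_{j,q_1}G_\fc$ tends to $\int G\,d\mu$ by (c) and ergodicity.

For (iii), split $G$ according to the parts of $\sigma_G$ on $\M_p$ and off $\M_p$. The first piece is covered by (ii). For the second piece, (a) shows that $\E_\fc T_VG$ and $\E_\fc T_{V/U}G$ tend to $0$ in norm.
\end{proof}

\subsection{Reduction to the Rigid Case}

Let $\fu$ be an ultrafilter on $\Q_{>0}$. A function $F$ is \emph{$\fu$-rigid} if $T_gF$ converges in norm as $g\to\fu$. Since
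\[
\|T_gF-T_{g'}F\|=\|T_g^{-1}F-T_{g'}^{-1}F\|,
\]
it is equivalent to ask that $T_g^{-1}F$ converge in norm.

Fix finite algebras $\cA_1\subseteq\cA_2\subseteq\cdots$ that generate the $\sigma$-algebra of $X$, and put $\Pi_k=\E(\,\cdot\mid\cB\vee\cA_k)$. If $\Phi$ is one-bounded, then
\begin{equation}\label{eq:atoms}
\Pi_k\Phi=\sum_{A}b_A1_A,
\end{equation}
where $A$ runs over the atoms of $\cA_k$ and the functions $b_A$ are one-bounded and $\cB$-measurable. A function $F$ is \emph{$\fu$-tight} if, for both choices of sign,
\[
\lim_{k\to\infty}\lim_{g\to\fu}\|(I-\Pi_k)T_g^{\pm1}F\|=0 .
\]

The rigid functions and the tight functions each form a closed subspace that contains the constants and is stable under Lipschitz maps. Each subspace is therefore the $L^2$ space of a $\sigma$-algebra. Both are invariant. For tight functions, this follows by applying a fixed $T_h$ to \eqref{eq:atoms} and approximating each $T_h1_A$ in some later $\cA_{k'}$. We write $\cC_\fu$ for the tight factor, which contains $\cB$. Neither factor depends on $\cQ$.

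For $\kappa\in L^2(\mu\times_\cB\mu)$ and bounded $\Psi$, put $\kappa*\Psi=\E(\kappa(\omega,\omega')\Psi(\omega')\mid\omega)$. Then
\begin{equation}\label{eq:kernel}
\lim_{k\to\infty}\ \sup_{|\Psi|\le1}\|(I-\Pi_k)(\kappa*\Psi)\|=0 .
\end{equation}
Indeed, this is clear for $\kappa=1_A\otimes\Psi'$ with $A\in\bigcup_k\cA_k$, where $\kappa*\Psi=1_A\Pi(\Psi'\Psi)$. Such kernels span a dense subspace, and $\|\kappa*\Psi\|\le\|\kappa\|$.

We also use the dual function
\[
D(F,H)=\E_\lambda\bigl(F(\omega_1)H(\omega_3)\mid\omega_2\bigr).
\]
It satisfies $T_gD(F,H)=D(T_gF,T_gH)$ and $\Lambda(F,G,H)=\int D(F,H)\,G\,d\mu$.

\begin{claim}\label{cl:rigid}
Let $F,G,H$ be bounded. Rigidity and tightness refer to $\fu$.
\begin{enumerate}[(i)]
\item If $\kappa\in L^2(\mu\times_\cB\mu)$ is rigid, then $\kappa*H$ is tight.
\item If $G$ is rigid, then $\Lambda(F,G,H)=\Lambda(\E(F\mid\cC_\fu),G,H)$.
\item If $F$ is tight, then $D(F,H)$ is rigid.
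\item For every $F$ and $H$, the weak limit of $T_gD(F,H)$ along $\fu$ is rigid.
\end{enumerate}
\end{claim}

\begin{proof}
We may assume that $F,G,H$ are one-bounded. Part (i) follows from \eqref{eq:kernel}, because $T_g^{\pm1}(\kappa*H)=(T_g^{\pm1}\kappa)*(T_g^{\pm1}H)$ and the kernels converge in norm.

Put $\kappa_G=\E_\lambda(G(\omega_2)\mid\omega_1,\omega_3)$. By Claim~\ref{cl:join}(i),
\begin{equation}\label{eq:kappa}
\Lambda(F,G,H)=\int_XF\cdot(\kappa_G*H)\,d\mu .
\end{equation}
The map $G\mapsto\kappa_G$ is an equivariant contraction, so $\kappa_G$ is rigid if $G$ is. Hence (ii) follows from (i).

By Claim~\ref{cl:join}(iii), the map $D(\,\cdot\,,H)$ is an integral operator with the bounded kernel $\E_\lambda(H(\omega_3)\mid\omega_1,\omega_2)$ on $(X^2,\mu\times\mu)$. It is therefore compact, and so is each map $D(1_A,\,\cdot\,)$. Moreover, $b(\omega_1)=b(\omega_3)$ almost surely for every $\cB$-measurable $b$. For one-bounded $\Phi$ and $\Psi$, formula \eqref{eq:atoms} now shows that
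\[
D(\Pi_k\Phi,\Psi)=\sum_AD(1_A,b_A\Psi)
\]
lies in a compact subset of $L^2(\mu)$ that depends only on $k$. The distance from $T_gD(F,H)$ to this set is at most $\|(I-\Pi_k)T_gF\|$. This gives (iii).

For (iv), the same compactness shows that
\[
D_k=\lim_{g\to\fu}D(\Pi_kT_gF,T_gH)
\]
exists in norm. Applying $T_g^{-1}$, we see that $T_g^{-1}D_k$ differs by $o(1)$ in norm from $D(T_g^{-1}\Pi_kT_gF,H)$. The latter also stays in a compact set, so $D_k$ is rigid. Let $D_\infty$ be the weak limit of $T_gD(F,H)$. For any bounded $G'$, formula \eqref{eq:kappa} gives
\[
\Bigl|\int_X(D_\infty-D_k)G'\,d\mu\Bigr|=\lim_{g\to\fu}\bigl|\Lambda((I-\Pi_k)T_gF,G',T_gH)\bigr|\le\sup_{|\Psi|\le1}\|(I-\Pi_k)(\kappa_{G'}*\Psi)\| .
\]
By \eqref{eq:kernel}, $D_k\to D_\infty$ weakly. The rigid functions form a closed subspace, which is weakly closed. Hence $D_\infty$ is rigid.
\end{proof}

\subsection{The Structured Factor}

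\begin{claim}\label{cl:struct}
There is a factor $\cZ\supseteq\cB$, not depending on $\cQ$, such that the following hold for bounded $F,G,H$.
\begin{enumerate}[(i)]
\item If $F$ is $\cZ$-measurable, then $\Lambda(F,G,H)=\int G\,d\mu\int\Pi F\cdot H\,d\mu$.
\item If $\E(F\mid\cZ)=0$, then, as $M\to\infty$,
\[
\sup_{|\Psi|\le1}\ \sum_{a\le M}\frac1a\|\Pi(\Psi\,T_aF)\|^2=o(\log M).
\]
\end{enumerate}
\end{claim}

\begin{proof}
To define $\cZ$, use the averages attached to the set of all primes. Let $V,V'$ be the values of $V$ at two independent samples from the same cell. Let $\nu$ be the finitely additive probability measure on $\Q_{>0}$ that is the limiting law of $V/V'$. By parts (a) and (c) of Claim~\ref{cl:scalar},
\[
|\E_\fc f(V)|^2\approx1_{\M_p}(f).
\]
So the Fourier transform of any finite complex measure $\sigma$ on $\M$ has $\nu$-mean $\sigma(\M_p)$.

Let $\fa$ be an ultrafilter that contains every set of $\nu$-measure one. We apply the last formula to $\|T_gF-F\|^2$ and to $|\langle T_gF,F'\rangle|^2$. In any action, it gives the following as $g\to\fa$.
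\begin{itemize}
\item If $\sigma_F$ is carried by $\M_p$, then $T_gF\to F$ in norm.
\item If $\sigma_F$ vanishes on every coset of $\M_p$, then $T_gF\to0$ weakly.
\end{itemize}
We take $\cZ=\cC_\fa$.

In case (i), the function $D=D(F,H)$ is $\fa$-rigid by Claim~\ref{cl:rigid}(iii). Consider its spectral component away from the cosets of $\M_p$ that have positive $\sigma_D$-measure. This component is rigid and tends weakly to zero, so it vanishes. Thus $\sigma_D$ is carried by countably many cosets. Put $c_0=\int\Pi F\cdot H\,d\mu$. Claim~\ref{cl:join}(ii), applied with $\overline{D-c_0}$ in place of $G$, shows that $D=c_0$.

In case (ii), let $\kappa$ be the spectral component of $F\otimes\overline F\in L^2(\mu\times_\cB\mu)$ on $\M_p$. It is $\fa$-rigid, so $\kappa*F$ is $\cZ$-measurable by Claim~\ref{cl:rigid}(i). Therefore
\[
\|\kappa\|^2=\langle\kappa,F\otimes\overline F\rangle=\int_X(\kappa*F)\,\overline F\,d\mu=0 .
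\]
So the spectral measure of $F\otimes\overline F$ is carried by the aperiodic functions, all of which have logarithmic mean zero. It follows that
\[
\sum_{a\le M}\frac{\|\Pi(\Psi\,T_aF)\|^2}a=\int(\Psi\otimes\overline\Psi)\sum_{a\le M}\frac{T_a(F\otimes\overline F)}a\,d(\mu\times_\cB\mu)\le\Bigl\|\sum_{a\le M}\frac{T_a(F\otimes\overline F)}a\Bigr\|=o(\log M).\qedhere
\]
\end{proof}

\subsection{Independence of the Cofactors}

On the support of $\rho$ in $\Omega$, each $L\in\cL$ factors uniquely as $L=a_Lp_L$, with $p_L\in\cQ_N$ and $a_L\le3N^{2\theta}$. Let $U^\flat$ and $V^\flat$ be the results of replacing each $L$ by $a_L$ in the formulas for $U$ and $V$. The factor $R^{-\gamma}$ is left unchanged.

\begin{claim}\label{cl:sieve}
Let $F,G,H$ be bounded, with $\E(F\mid\cZ)=0$. Let $b_{m,n}$ be one-bounded $\cB$-measurable functions, depending in any way on $(m,n)$ and on the other parameters. Then
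\[
\E^*\int_Xb_{m,n}\cdot T_{U^\flat}F\cdot T_{V^\flat}G\cdot H\,d\mu=0 .
\]
\end{claim}

\begin{proof}
Fix all the parameters except $N$, and apply $T_R^\gamma$ to the integrand. We use Claim~\ref{cl:katai} with $S_k=T_k^\gamma$, with the vector $\overline H$, and with
\[
\Phi(m,n)=1_\Omega\,\rho\cdot T_R^\gamma b_{m,n}\cdot T_{a_m\prod_i a_{L_i}^{\alpha_i}}F\cdot T_{a_n\prod_i a_{L_i}^{\beta_i}}G .
\]
It remains to verify \eqref{eq:offdiag} for fixed $\pi\neq\pi'$.

Let $\Lambda_1,\dots,\Lambda_k$ be the $k=2(d+2)$ forms in (G3), where $\Lambda_1(v)$ is the first coordinate of $\pi v$. A point $v$ contributes only if $\Lambda_i(v)=a_ip_i$ for every $i$, with $p_i\in\cQ_N$ and $a_i\le M:=3N^{2\theta}$. The cofactor $a_1$ occurs in only one of the four shifts of $F$ and $G$, and it occurs there to the first power. Shift the integrand by a rational number depending on $a_2,\dots,a_k$. The contribution of $v$ is then a bounded multiple of $\int b\,\Psi\,T_{a_1}F\,d\mu$. Here $b$ is one-bounded and $\cB$-measurable, and $\Psi$ is one-bounded and depends only on $a_2,\dots,a_k$. So the contribution of $v$ is
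\begin{equation}\label{eq:term}
O\bigl(\|\Pi(\Psi_{a_2,\dots,a_k}T_{a_1}F)\|\bigr).
\end{equation}

We next count the points $v$ with given cofactors. Let $\Delta$ be the product of $k!$ and the absolute values of the pairwise determinants of the $\Lambda_i$. Fix a large $J$. The points whose two coordinates have greatest common divisor above $J$ contribute $O(N^2/J)$ in total, and we discard them. For the remaining points, $\gcd(a_i,a_{i'})\le\Delta J$ whenever $i\neq i'$. Hence the lattice defined by the conditions $a_i\mid\Lambda_i(v)$ has index $\gg_Ja_1\cdots a_k$.

Let $p\le N^{1/100}$ be a prime that does not divide $\Delta a_1\cdots a_k$. Then $v$ must avoid $k$ distinct lines modulo $p$, and these fill a proportion $k/p+O(p^{-2})$ of the residues. Since $a_1\cdots a_k\ll N^{1/25}$, all the moduli involved are small powers of $N$, and lattice point counting has a power-saving error term. The Selberg upper bound sieve \cite{HR} therefore bounds the number of remaining points with cofactors $a_1,\dots,a_k$ by
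\[
O_J\Bigl(\frac{N^2}{(\log N)^k}\prod_{i=1}^k\frac1{a_i}\Bigl(\frac{a_i}{\varphi(a_i)}\Bigr)^k\Bigr),
\]
where $\varphi$ is Euler's function.

Multiply this bound by \eqref{eq:term} and sum over the cofactors, using the standard estimate
\[
\sum_{a\le M}\frac1a\Bigl(\frac a{\varphi(a)}\Bigr)^{2k}\ll\log M .
\]
By Cauchy--Schwarz and Claim~\ref{cl:struct}(ii), the sum over $a_1$ is $o(\log N)$, uniformly in the other cofactors. Each of the other sums is $O(\log N)$. So the left side of \eqref{eq:offdiag} is $O(N^2/J)+o_J(N^2)$. Since $J$ is arbitrary, the claim follows.
\end{proof}

\subsection{Finishing the Argument}

\begin{claim}\label{cl:one}
Let $F,G,H$ take values in $[0,1]$, let $\cP$ be substantial, and let $\e>0$. There are $p\in\cP$ and $m,n\in\N$ with $U,V>0$ and
\[
\int_XT_UF\cdot T_{V/p}G\cdot H\,d\mu>\int G\,d\mu\int\Pi F\cdot H\,d\mu-3\e .
\]
\end{claim}

\begin{proof}
A finite union of negligible sets is negligible. So there is an ultrafilter $\fb$ on the primes that contains $\cP$ and has only substantial members. Let $G_0$ be the conditional expectation of $G$ on the $\fb$-rigid factor, and put
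\[
G_1=\lim_{p\to\fb}T_p^{-1}G_0,\qquad F_1=\E(F\mid\cC_\fb),\qquad F_2=F_1-\E(F_1\mid\cZ).
\]
These functions are one-bounded, $G_1$ is $\fb$-rigid, and $\int G_1\,d\mu=\int G\,d\mu$. None of them depends on $\cQ$, which we now choose.

Call $\sum_ib_iF^{(i)}$ a \emph{combination} of $F^{(1)},\dots,F^{(s)}$ if the $b_i$ are one-bounded and $\cB$-measurable. Let $\Phi$ be bounded and $\cC_\fb$-measurable, and let $\delta>0$. Apply $\E(\,\cdot\mid\cC_\fb)$ to \eqref{eq:atoms} and use tightness. We find a finite list of bounded $\cC_\fb$-measurable functions such that, for all $p$ in some member of $\fb$, both $T_p\Phi$ and $T_p^{-1}\Phi$ lie within $\delta$ of combinations of the list. The statement can then be applied to each function in the list, with a smaller $\delta$.

Start from $F_1$, do this $1+\sum_i|\alpha_i|$ times, and finally apply $I-\E(\,\cdot\mid\cZ)$. We obtain $\cQ\in\fb$ and bounded functions $F^{(1)},\dots,F^{(s)}$ with $\E(F^{(i)}\mid\cZ)=0$ such that
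\begin{equation}\label{eq:collapseF}
T_{p_0\prod_ip_i^{\alpha_i}}F_2\ \text{ lies within $\e$ of a combination of }F^{(1)},\dots,F^{(s)}
\end{equation}
for all $p_0,\dots,p_d\in\cQ$. Since $G_1$ is rigid, we may shrink $\cQ$ so that also
\begin{equation}\label{eq:collapseG}
\bigl\|T_{p_0\prod_ip_i^{\beta_i}}G_1-G_2\bigr\|\le\e
\end{equation}
for all $p_0,\dots,p_d\in\cQ$, where $G_2$ is one fixed translate of $G_1$.

Form $\Lambda$ with this set $\cQ$. By Claim~\ref{cl:rigid}(iv), the weak limit of $T_pD(F,H)$ along $\fb$ is rigid. It therefore has the same integral against $G$ as against $G_0$. Together with Claim~\ref{cl:rigid}(ii), this gives
\[
\lim_{p\to\fb}\Lambda(F,T_p^{-1}G,H)=\lim_{p\to\fb}\Lambda(F,T_p^{-1}G_0,H)=\Lambda(F,G_1,H)=\Lambda(F_1,G_1,H).
\]
Both $\cZ$ and $\cC_\fb$ contain $\cB$, so Claim~\ref{cl:struct}(i) gives
\[
\Lambda(\E(F_1\mid\cZ),G_1,H)=\int G\,d\mu\int\Pi F\cdot H\,d\mu .
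\]

It remains to bound $\Lambda(F_2,G_1,H)$. On the support of $\rho$ we have
\[
U=U^\flat p_m\prod_ip_{L_i}^{\alpha_i}\quad\text{and}\quad V=V^\flat p_n\prod_ip_{L_i}^{\beta_i},
\]
and all the primes here lie in $\cQ$. By \eqref{eq:collapseG}, replacing $T_VG_1$ with $T_{V^\flat}G_2$ costs at most $\e$. By \eqref{eq:collapseF}, replacing $T_UF_2$ with a combination of the functions $T_{U^\flat}F^{(i)}$ costs at most $\e$ more. The resulting average is zero by Claim~\ref{cl:sieve}. Thus $|\Lambda(F_2,G_1,H)|\le2\e$.

Since $\cP\in\fb$, some $p\in\cP$ satisfies
\[
\Lambda(F,T_p^{-1}G,H)>\int G\,d\mu\int\Pi F\cdot H\,d\mu-3\e .
\]
The left side is a limit of averages with nonnegative weights whose total mass tends to one. So some $(m,n)$ satisfies the same inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
The constant $c$ in the normal form is absorbed by applying Claim~\ref{cl:one} to $T_cG$. Put $F=Y_0=1_E$. We choose $p_i,m_i,n_i$ one index at a time, and set
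\[
Y_i=Y_{i-1}\cdot T_{U_i}F\cdot T_{V_i/p_i}1_{E_i}.
\]
At step $i$, let $\cP$ be the set of primes $p$ for which the fiber of $B$ over $(p_1,\dots,p_{i-1},p)$ is substantial. At the last step, let $\cP$ be the fiber over $(p_1,\dots,p_{r-1})$ itself. By induction, $\cP$ is substantial. Claim~\ref{cl:one}, for the $i$th triple and with $G=1_{E_i}$ and $H=Y_{i-1}(\Pi F)^{r-i}$, gives a choice for which
\[
\int_XY_i(\Pi F)^{r-i}\,d\mu>\mu(E_i)\int_XY_{i-1}(\Pi F)^{r-i+1}\,d\mu-\frac\eta r .
\]
Chain these $r$ inequalities and use
\[
\int_XF(\Pi F)^r\,d\mu=\int_X(\Pi F)^{r+1}\,d\mu\ge\mu(E)^{r+1}.\qedhere
\]
\end{proof}

\appendix
\section{Other examples}

\subsection{The Equations}

The first corollary contains Theorems~\ref{thm:prime} and~\ref{thm:triples}.

\begin{cor}\label{cor:eq}
Let $A$ have positive multiplicative upper density. Let $b\in\Q_{>0}$, and let $k\ne\pm2$ be an integer. For every prime $w$ outside a negligible set, the equation
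\[
x^2+kbxyw+b^2y^2w^2=z^2
\]
has a solution with $x,y,z\in A$. If $A$ is as in Theorem~\ref{thm:triples}, it also has such a solution with $w=1$.
\end{cor}

The case $k=0$ gives the equations of \cite[Theorem 2]{LMM}. The case $k=b=1$ concerns integer triangles with an angle of $120^\circ$.

The second corollary recovers the main theorem of \cite{LMM}.

\begin{cor}\label{cor:lmm}
Every triple that is good for multiplicative recurrence is admissible. Theorem~\ref{thm:general} remains true if $B$ is instead a subset of $\N^r$ of positive multiplicative upper density.
\end{cor}

The variable $w$ cannot be confined to a finite set $W$ in the density statements. To see this, take an arc $I\subseteq\mathbb R/\Z$ around an irrational point, so short that $I-I$ is disjoint from $w^2I$ for every $w\in W$. The set $\{n:\alpha n^2\in I\}$ then contains no solution of \eqref{eq:main} with $w\in W$. By Fatou's lemma, it has positive multiplicative upper density for some $\alpha$.

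\subsection{Proofs}

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
Take
\[
P_1=b^{-1}n(2m+kn),\qquad P_2=m^2-n^2,\qquad P_3=m^2+kmn+n^2 .
\]
Then $P_2^2+kbP_2P_1+b^2P_1^2=P_3^2$. The form $P_3$ is irreducible, and the zeros $(1,0)$ and $(1,1)$ show that the triple is admissible. If the exceptional primes formed a substantial set $B$, Theorem~\ref{thm:general} would give a solution with $w\in B$, which is absurd.

For the last assertion, fix $p_0\in\cP$ and apply Theorem~\ref{thm:general} to $(p_0P_1,P_2,P_3)$ with $B=\cP$. Let $p$ be the prime it provides, and choose $a$ so divisible that $t=aP_1/(pP_3)$ is an integer. Then $p_0t\in A$, and hence $aP_1/P_3=pt\in A$. For the coloring statement of Theorem~\ref{thm:triples}, note that some color class has positive multiplicative upper density.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fg}]
Pass to a substantial subset of $\cP$ on which the functions $T_p1_E$ lie within $\eta/2$ of one another, and fix $p_0$ in it. Apply Theorem~\ref{thm:dyn} to $(2p_0mn,\ m^2-n^2,\ m^2+n^2)$ with this subset as $B$, with $E_1=E$, and with error $\eta/2$. The first assertion follows, because $\|T_{p_0/p}1_E-1_E\|\le\eta/2$.

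For a finitely generated action, the hypothesis holds in almost every ergodic component. There are only countably many Pythagorean triples, so one of them works on a set of components of positive measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lmm}]
Condition (1) of Definition~\ref{def:adm} is part of \cite[Definition 3]{LMM}. In the congruence condition of that definition, take $q_1=Wp$, $q_2=p'$ and $q_3=1$, where $p\ne p'$ are large primes, and let $Q$ be a high power of $q_1q_2$. We obtain an integer point at which
\[
p\,\|\,P_1,\qquad P_2\equiv P_3\equiv1\pmod p,\qquad p'\,\|\,P_2,\qquad p'\nmid P_1P_3 .
\]
Modulo $p$, this point is a nonzero multiple of a primitive zero $t_0$ of a simple linear factor of $P_1$. Thus $P_2(t_0)\equiv P_3(t_0)\not\equiv0\pmod p$. There are finitely many possible $t_0$ and $p$ is large, so $P_2(t_0)=P_3(t_0)\neq0$. This is condition (2), and $p'$ gives condition (3) in the same way.

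Now let $B\subseteq\N^r$ have upper density $\beta>0$. The correspondence principle gives a random limit $B'$ of dilates of $B$ that contains each given point of $\Q_{>0}^r$ with probability $\beta$. Let $\E_{p\sim X}$ denote the average over $X<p\le X^2$ with weights $1/p$. By Fatou's lemma, some $B'=\lim_j\mathbf b_j^{-1}B$ satisfies
\[
\limsup_{X_1\to\infty}\E_{p_1\sim X_1}\cdots\limsup_{X_r\to\infty}\E_{p_r\sim X_r}1_{B'}(p_1,\dots,p_r)>0 .
\]
It follows that $B'\cap\PP^r$ is substantial.

Let $(X,\mu,T)$ and $E$ correspond to $A$. Take a joining of $r+1$ copies of $X$ that is a limit point of the laws of
\[
(\omega,T_{b_{j,1}}^{-1}\omega,\dots,T_{b_{j,r}}^{-1}\omega).
\]
Almost all of its ergodic components have every marginal equal to $\mu$. Apply Theorem~\ref{thm:dyn} in each such component to $B'\cap\PP^r$ and the $r+1$ coordinate copies of $E$. By countability, one choice of $(p_i)\in B'$ and of $m_i,n_i$ gives a positive integral for the joining itself. For infinitely many $j$, the tuple $(b_{j,i}p_i)_{i\le r}$ then lies in $B$ and
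\[
\int_X1_E\prod_{i=1}^rT_{U_i}1_E\cdot T_{V_i/(b_{j,i}p_i)}1_E\,d\mu>0 .
\]
The correspondence principle completes the proof.
\end{proof}

\end{document}
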